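\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_\theta}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Wkto}[1]{\xrightarrow[#1\to\infty]{d}}

\title{Secular Coefficients by Gaussian Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorem of Najnudel, Paquette and Simm for
the \emph{secular coefficients} of the Circular $\beta$-Ensemble whose degree
grows sublinearly with the dimension. The proof covers their range $\beta>4$ and
the later extension to $\beta>2$ at the same time. Its main step is an exact
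identity: one Gaussian integration by parts shows that the random variance of a
coefficient of the \emph{holomorphic multiplicative chaos} is a multiple of the
sum of the squared moduli of the earlier coefficients. No martingale central
limit theorem, random permutations or fourth moments are needed. We return to
finite dimension through an exact formula for an $L^2$ distance.
\end{abstract}

\section{Introduction}

Fix $\beta>0$ and write $\theta=2/\beta$. The \emph{Circular $\beta$-Ensemble}
(C$\beta$E) of size $N$ is the law of angles
$\vartheta_1,\dots,\vartheta_N\in[0,2\pi)$ with density proportional to
\[
  \prod_{1\le j<k\le N}|e^{i\vartheta_j}-e^{i\vartheta_k}|^\beta .
\]
Its characteristic polynomial $\chi_N$ and its \emph{secular coefficients}
$c_n^{(N)}$ are given by
\[
  \chi_N(z)=\prod_{j=1}^N(1-ze^{-i\vartheta_j})=\sum_{n=0}^N c_n^{(N)}z^n .
\]
Haake et al.\ \cite{Haake} computed the variances of these coefficients. Diaconis
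and Gamburd \cite{DG} studied their higher moments for $\beta=2$, and raised the
problem of finding their limiting law when $n$ grows with $N$. For $\beta>4$ and
$n=o(N)$, this is answered by the main theorem of Najnudel, Paquette and Simm
\cite[Theorem 1.1]{NPS}. The same authors and Vu \cite{NPSV} later extended the
result to $\beta>2$. The purpose of this note is to give a simpler proof, valid
in the larger range.

\begin{theorem}\label{thm:main}
Let $\beta>2$, and let $N=N_n$ satisfy $n/N\to0$ as $n\to\infty$. Then
\[
  \frac{c_n^{(N)}}{\sqrt{\E|c_n^{(N)}|^2}}\Wkto{n}
  \frac{\mathcal Z\,\mathcal E^{-1/\beta}}{\sqrt{\Gamma(1-2/\beta)}},
\]
where $\mathcal Z$ is standard complex normal, $\mathcal E$ is exponential with
mean $1$, and the two are independent.
\end{theorem}

Here a standard complex normal variable has density $\pi^{-1}e^{-|z|^2}$ on $\C$.
Beyond textbook facts, the proof uses three results, stated below as Theorems
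\ref{thm:traces}, \ref{thm:FB} and \ref{thm:KN}. All three predate \cite{NPS} and
are also used there.

\subsection{The holomorphic multiplicative chaos}

Let $\mathcal N_1,\mathcal N_2,\dots$ be independent standard complex normals.
Coefficients of fixed degree are governed by the central limit theorem for
traces, which goes back to Diaconis and Shahshahani \cite{DS} when $\beta=2$.

\begin{theorem}[{\cite[Theorem 2]{JM}}]\label{thm:traces}
For every $\beta>0$ and every fixed $n$,
\[
  \Bigl(\sum_{j=1}^N e^{ik\vartheta_j}\Bigr)_{1\le k\le n}
  \Wkto{N}\bigl(\sqrt{\theta k}\,\mathcal N_k\bigr)_{1\le k\le n}.
\]
\end{theorem}

Put $g_k=\sqrt{\theta/k}\,\mathcal N_k$ and define $c_n$ by
\begin{equation}\label{eq:F}
  F(z)=\exp\Bigl(\sum_{k\ge1}g_kz^k\Bigr)=\sum_{n\ge0}c_nz^n,\qquad |z|<1 .
\end{equation}
In the terminology of \cite{NPS}, the $c_n$ are the Fourier coefficients of the
\emph{holomorphic multiplicative chaos}. Each $c_n$ is a polynomial in
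$g_1,\dots,g_n$, and $c_n^{(N)}$ is the same polynomial in the Taylor
coefficients $-\frac1k\sum_je^{-ik\vartheta_j}$ of $\log\chi_N$. Since
$-\overline{\mathcal N_k}$ has the law of $\mathcal N_k$, Theorem
\ref{thm:traces} gives
\begin{equation}\label{eq:fixed}
  c_n^{(N)}\Wkto{N}c_n\qquad\text{for each fixed }n .
\end{equation}

\subsection{The mass of the chaos}

For $0<r<1$ set
\begin{equation}\label{eq:parseval}
  \M(r)=(1-r^2)^\theta\int_0^{2\pi}|F(re^{i\vartheta})|^2\,\frac{d\vartheta}{2\pi}
  =(1-r^2)^\theta\sum_{n\ge0}|c_n|^2r^{2n},
\end{equation}
where the second equality is Parseval's identity. The variable
$\log|F(re^{i\vartheta})|^2$ is a centred Gaussian of variance
$-2\theta\log(1-r^2)$, so $\E\M(r)=1$. Hence the numbers $b_n:=\E|c_n|^2$ have
generating function $(1-x)^{-\theta}$, and
\begin{equation}\label{eq:b}
  b_0=1,\qquad (n+1)b_{n+1}=(n+\theta)b_n,\qquad
  b_n\sim\frac{n^{\theta-1}}{\Gamma(\theta)} .
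\end{equation}

The limit of $\M(r)$ is the total mass of a Gaussian multiplicative chaos on the
circle. Its existence is part of the standard subcritical theory \cite{Ber,JS}.
Its law was predicted by Fyodorov and Bouchaud \cite{FB} and established by Remy
\cite{Remy}. Both facts appear in our normalization in
\cite[Sections 1.3 and 2]{CN}, with $\gamma=\sqrt\theta$.

\begin{theorem}[Fyodorov--Bouchaud formula]\label{thm:FB}
Let $0<\theta<1$. As $r\uparrow1$, $\M(r)$ converges in $L^1$ to a random
variable $\M$, which has the law of $\mathcal E^{-\theta}/\Gamma(1-\theta)$.
\end{theorem}

The core of Theorem \ref{thm:main} is its analogue for $N=\infty$. This is
\cite[Theorem 1.8]{NPS} for $\theta<\frac12$ and \cite[Theorem 1.1]{NPSV} in
general.

\begin{theorem}\label{thm:hmc}
Let $0<\theta<1$, and let $\mathcal Z$ be a standard complex normal independent
of $\M$. Then
\[
  c_n/\sqrt{b_n}\Wkto{n}\sqrt{\M}\,\mathcal Z .
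\]
\end{theorem}
\begin{proof}
See Sections \ref{sec:ibp} and \ref{sec:variance}. The explicit law of $\M$ is
not used there.
\end{proof}

\subsection{The secular coefficients of \texorpdfstring{C$\beta$E}{CbetaE}}

To pass from $c_n$ to $c_n^{(N)}$ we use the coupling of \cite{CN}, as in
\cite{NPS}. It turns out that the error can be computed exactly, and that this is
quicker than estimating it.

\begin{theorem}\label{thm:distance}
Let $\theta>0$. One can realize the polynomials $\chi_N$, together with variables
$\tilde c_n\overset{d}{=}c_n$, on one probability space so that for all $N\ge1$
and $0\le n\le N$,
\begin{equation}\label{eq:distance}
  \E|c_n^{(N)}-\tilde c_n|^2
  =b_n\Bigl(1-\frac{N-2n}{N}\,\frac{b_{N-n}}{b_N}\Bigr).
\end{equation}
If $\theta\le1$ and $2n\le N$, this is at most $(2n/N)\,b_n$.
\end{theorem}
\begin{proof}
See Section \ref{sec:cbe}.
\end{proof}

\subsection{Discussion}

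The proof in \cite{NPS} expands $c_n$ over cycle types of permutations and sorts
the terms by their longest cycle. Estimates for the Ewens sampling formula then
approximate $c_n$ by a martingale, to which a martingale central limit theorem is
applied. To make the increments adapted, one has to work with truncated
coefficients, in which all the $g_k$ beyond a moving index are set to zero. Most
of the effort goes into the resulting bracket process. It is handled in
\cite{NPS} by fourth moments, which require $\beta>4$. It is handled in
\cite{NPSV} by a second truncation, a two-parameter approximation of the chaos
and a Tauberian argument. Atherfold and Najnudel \cite{AN} carry the martingale
method to the critical case $\theta=1$. There is also a recent preprint of Guo
\cite{Guo} on non-Gaussian holomorphic chaos, whose proofs we have not been able
to consult. We do not treat the critical case here, nor the moment, tightness and
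regularity results of \cite{NPS}.

Integration by parts needs no adaptedness, so the coefficients are never
truncated. The general method is not new. It originates with Stein \cite{Stein},
and it was developed for mixed Gaussian limits of Skorohod integrals by Nourdin
and Nualart \cite{NN} and by Nourdin, Nualart and Peccati \cite{NNP}. The
interpolation in Section \ref{sec:interpolation} is an elementary instance of
those in \cite{NNP,NY}. Our contribution is the observation that the two
identities \eqref{eq:two} involve the same coefficients $c_{n-k}$, so that the
method produces a partial sum of $\sum_j|c_j|^2$ as the variance.

That these partial sums approximate $\M$ was noticed in \cite[Lemma 1.9]{NPS},
with convergence in probability. We prove the $L^1$ version directly by
Karamata's method \cite{Kar}. The martingale used in Section \ref{sec:cbe} also
comes from \cite[Section 7]{NPS}. The exact formula \eqref{eq:distance} takes the
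place of the estimates in Lemmas 7.1 and 7.2 of that paper.

\subsection{Organization}

Section \ref{sec:ibp} establishes the integration by parts identity and deduces
Theorem \ref{thm:hmc}, given the convergence of the partial sums. That
convergence is proved in Section \ref{sec:variance}. Section \ref{sec:cbe} proves
Theorems \ref{thm:distance} and \ref{thm:main}.

\section{Integration by parts and convergence}\label{sec:ibp}

\subsection{An exact identity}

Differentiate \eqref{eq:F} with respect to $z$, and then with respect to $g_k$.
Comparing coefficients gives
\begin{equation}\label{eq:two}
  nc_n=\sum_{k=1}^nkg_k\,c_{n-k},\qquad\qquad
  \frac{\partial c_n}{\partial g_k}=c_{n-k}\quad(1\le k\le n).
\end{equation}
The first of these is Newton's identity. In the second, $\partial/\partial g_k$
is the Wirtinger derivative. Since every $c_j$ is holomorphic in $g_k$, we also
have $\partial\overline{c_j}/\partial g_k=0$.

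Let $\mathcal G_m=\sigma(g_1,\dots,g_m)$. For $1\le m<n$ define
\[
  X_n=\frac{\Re c_n}{\sqrt{b_n}},\qquad
  R_{n,m}=\frac{1}{n\sqrt{b_n}}\Re\sum_{k=1}^mkg_kc_{n-k},\qquad
  V_{n,m}=\frac{\theta}{nb_n}\sum_{j=0}^{n-m-1}|c_j|^2 .
\]

\begin{lemma}\label{lem:ibp}
Let $f:\R\to\C$ be $C^1$ with $f$ and $f'$ bounded, and let $H$ be real, bounded
and $\mathcal G_m$-measurable. Then
\[
  \E\bigl[(X_n-R_{n,m})f(X_n)H\bigr]=\tfrac12\,\E\bigl[V_{n,m}f'(X_n)H\bigr].
\]
\end{lemma}

\begin{proof}
By linearity we may take $f$ real. The density of $g_k$ is proportional to
$e^{-k|g|^2/\theta}$, so integration by parts gives
\[
  \E[k\overline{g_k}\,Y]=\theta\,\E[\partial Y/\partial g_k]
\]
whenever $Y=Y(g_1,\dots,g_n)$ is $C^1$ in $g_k$ and is polynomially bounded
together with its first derivatives in that variable. Apply this with $m<k\le n$
and $Y=\overline{c_{n-k}}\,f(X_n)H$. The derivative annihilates both
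$\overline{c_{n-k}}$ and $H$, while
$\partial X_n/\partial g_k=c_{n-k}/(2\sqrt{b_n})$. Therefore
\[
  \E\bigl[\,\overline{kg_kc_{n-k}}\,f(X_n)H\bigr]
  =\frac{\theta}{2\sqrt{b_n}}\,\E\bigl[|c_{n-k}|^2f'(X_n)H\bigr].
\]
Sum over $m<k\le n$, divide by $n\sqrt{b_n}$ and take real parts. By Newton's
identity, the left side becomes $\E[(X_n-R_{n,m})f(X_n)H]$.
\end{proof}

\subsection{The mixed Gaussian limit}\label{sec:interpolation}

The next lemma identifies the limit of $V_{n,m}$. It is proved in Section
\ref{sec:variance}.

\begin{lemma}\label{lem:mass}
Let $0<\theta<1$. As $n\to\infty$,
\[
  \frac{\Gamma(\theta+1)}{n^{\theta}}\sum_{j=0}^n|c_j|^2\longrightarrow\M
  \qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hmc}]
Replacing each $g_k$ by $e^{ik\phi}g_k$ preserves the joint law and multiplies
$c_n$ by $e^{in\phi}$. So for $n\ge1$ the law of $c_n$ is rotation invariant, as
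is that of $\sqrt{\M}\,\mathcal Z$. By L\'evy's continuity theorem it is
therefore enough to compare real parts, that is, to show
\begin{equation}\label{eq:goal}
  \E e^{itX_n}\longrightarrow\E e^{-t^2\M/4}\qquad\text{for every }t>0 .
\end{equation}

Fix $m$. Since $nb_n/\theta\sim n^\theta/\Gamma(\theta+1)$, Lemma \ref{lem:mass}
and the Cauchy--Schwarz inequality give, as $n\to\infty$,
\begin{equation}\label{eq:errors}
  \E|V_{n,m}-\M|\to0,\qquad
  \E|R_{n,m}|\le\frac1n\sum_{k=1}^m\sqrt{\frac{\theta k\,b_{n-k}}{b_n}}\to0 .
\end{equation}
Let $U_m=\E[\M\mid\mathcal G_m]\ge0$. For $0\le s\le t$ put
\[
  H_s=e^{-(t^2-s^2)U_m/4}\in(0,1],\qquad \psi(s)=\E\bigl[e^{isX_n}H_s\bigr].
\]
Thus $\psi(0)=\E e^{-t^2U_m/4}$ and $\psi(t)=\E e^{itX_n}$. As $X_n$ and $U_m$
are integrable, we may differentiate under the expectation. Lemma \ref{lem:ibp},
with $f(x)=e^{isx}$ and $H=H_s$, then yields
\[
  \psi'(s)=\E\Bigl[\Bigl(iX_n+\frac s2U_m\Bigr)e^{isX_n}H_s\Bigr]
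  =\E\Bigl[\Bigl(iR_{n,m}+\frac s2(U_m-V_{n,m})\Bigr)e^{isX_n}H_s\Bigr].
\]
Integrate over $[0,t]$, and use that $x\mapsto e^{-x}$ is $1$-Lipschitz on
$[0,\infty)$, to get
\[
  \bigl|\E e^{itX_n}-\E e^{-t^2\M/4}\bigr|
  \le t\,\E|R_{n,m}|+\frac{t^2}4\,\E|U_m-V_{n,m}|+\frac{t^2}4\,\E|U_m-\M| .
\]
By \eqref{eq:errors}, the right side tends to $\frac{t^2}2\E|U_m-\M|$ as
$n\to\infty$. Finally, $\M$ is an integrable function of $(g_k)_{k\ge1}$, so
$U_m\to\M$ in $L^1$ as $m\to\infty$. This proves \eqref{eq:goal}.
\end{proof}

\section{Convergence of the random variance}\label{sec:variance}

Theorem \ref{thm:FB} describes the Abel means \eqref{eq:parseval} of the sequence
$|c_j|^2$. We pass to partial sums by approximating an indicator function with
exponentials.

\begin{proof}[Proof of Lemma \ref{lem:mass}]
For measurable $f$ on $[0,\infty)$ with $|f(x)|\le C_fe^{-x}$, write
\[
  \nu_n(f)=n^{-\theta}\sum_{j\ge0}|c_j|^2f(j/n),\qquad
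  \nu(f)=\frac1{\Gamma(\theta)}\int_0^\infty f(x)\,x^{\theta-1}\,dx .
\]
We must show that $\nu_n(h)\to\M\,\nu(h)$ in $L^1$ for $h=\mathbf 1_{[0,1]}$.

If $f(x)=e^{-\ell x}$ with $\ell\ge1$ an integer, then \eqref{eq:parseval} and
Theorem \ref{thm:FB} give
\[
  \nu_n(f)=\frac{\M(e^{-\ell/(2n)})}{n^\theta(1-e^{-\ell/n})^\theta}
  \longrightarrow\ell^{-\theta}\M=\M\,\nu(f)\qquad\text{in }L^1 .
\]
By linearity, $\nu_n(f)\to\M\,\nu(f)$ in $L^1$ whenever $f(x)=e^{-x}P(e^{-x})$
with $P$ a polynomial. For such $f$ we also have
\[
  \E\nu_n(|h-f|)
  =\int_0^\infty n^{1-\theta}b_{\lfloor nx\rfloor}\,
   |h-f|\Bigl(\frac{\lfloor nx\rfloor}{n}\Bigr)\,dx
  \longrightarrow\nu(|h-f|).
\]
This follows from \eqref{eq:b} by dominated convergence: since
$b_j\le C(j+1)^{\theta-1}$ and $\theta<1$, the integrand is at most a constant
times $x^{\theta-1}e^{-x}$. As $\E\M=1$, the triangle inequality now gives
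\[
  \limsup_{n\to\infty}\E\bigl|\nu_n(h)-\M\,\nu(h)\bigr|\le2\,\nu(|h-f|)
  =2\int\bigl|u^{-1}\mathbf 1_{\{u\ge1/e\}}-P(u)\bigr|\,\mu(du),
\]
where $\mu$ is the image of $e^{-x}x^{\theta-1}dx/\Gamma(\theta)$ under
$u=e^{-x}$. This is a probability measure on $[0,1]$, so polynomials are dense in
$L^1(\mu)$. Hence the right side can be made arbitrarily small.
\end{proof}

\section{The circular \texorpdfstring{$\beta$}{beta}-ensemble}\label{sec:cbe}

Let $\eta,\alpha_0,\alpha_1,\dots$ be independent, rotation invariant complex
random variables, with $|\eta|=1$ and with $|\alpha_j|^2$ distributed as
$\operatorname{Beta}(1,(j+1)/\theta)$. In particular they are centred, and
$\E|\alpha_{N-1}|^2=\theta/(N+\theta)$. The Szeg\H{o} recurrence defines
polynomials $\Phi_N^*$ of degree at most $N$ by
\[
  \Phi_0^*=1,\qquad
  \Phi_N^*(z)=\Phi_{N-1}^*(z)-\alpha_{N-1}\,z^N\,\overline{\Phi_{N-1}^*(1/\bar z)} .
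\]
We use the model of Killip and Nenciu \cite[Propositions 4.2 and B.2]{KN}, in the
form recalled in \cite[Section 1.2]{CN}.

\begin{theorem}[Killip--Nenciu]\label{thm:KN}
For every $\beta>0$ and $N\ge1$, the polynomial
$\Phi_{N-1}^*(z)-\eta\,z^N\,\overline{\Phi_{N-1}^*(1/\bar z)}$ has the law of
$\chi_N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:distance}]
Realize $\chi_N$ as in Theorem \ref{thm:KN}, and let $a_{n,N}$ be the coefficient
of $z^n$ in $\Phi_N^*$. For $N\ge1$, $0\le n\le N$ and $m=N-n$, we have
\begin{equation}\label{eq:rec}
  a_{n,N}=a_{n,N-1}-\alpha_{N-1}\overline{a_{m,N-1}},\qquad
  c_n^{(N)}=a_{n,N-1}-\eta\,\overline{a_{m,N-1}} .
\end{equation}
We claim that in the same range
\begin{equation}\label{eq:second}
  \E|a_{n,N-1}|^2=b_n\,\frac{m\,b_m}{N\,b_N}.
\end{equation}
Both sides vanish when $n=N$, and both equal $1$ when $(n,N)=(0,1)$. Suppose that
\eqref{eq:second} holds for a given $N$ and all $0\le n\le N$. Since
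$\alpha_{N-1}$ is centred and independent of $\Phi^*_{N-1}$, \eqref{eq:rec} and
\eqref{eq:b} give
\[
  \E|a_{n,N}|^2=\frac{b_nb_m}{Nb_N}\Bigl(m+\frac{\theta n}{N+\theta}\Bigr)
  =b_n\,\frac{(m+\theta)b_m}{(N+\theta)b_N}
  =b_n\,\frac{(m+1)b_{m+1}}{(N+1)b_{N+1}} .
\]
This proves \eqref{eq:second} by induction on $N$.

Fix $n$. By \eqref{eq:rec}, $(a_{n,N})_{N\ge0}$ is a martingale, and by
\eqref{eq:second} its second moments tend to $b_n$. It therefore converges in
$L^2$ to a variable $\tilde c_n$, and orthogonality of the increments gives
\[
  \E|\tilde c_n-a_{n,N-1}|^2=b_n-\E|a_{n,N-1}|^2 .
\]
As $\eta$ is centred and independent of all the $\alpha_j$, it follows that
\[
  \E|c_n^{(N)}-\tilde c_n|^2
  =b_n-\E|a_{n,N-1}|^2+\E|a_{m,N-1}|^2
  =b_n-\frac{m-n}{N}\,\frac{b_nb_m}{b_N},
\]
which is \eqref{eq:distance}. For fixed $n$ this tends to $0$ as $N\to\infty$, so
\eqref{eq:fixed} shows that $\tilde c_n$ has the law of $c_n$. If $\theta\le1$,
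then $b_{N-n}\ge b_N$ by \eqref{eq:b}, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\theta=2/\beta<1$ and $n/N\to0$, so Theorem \ref{thm:distance} shows that
$(c_n^{(N)}-\tilde c_n)/\sqrt{b_n}\to0$ in $L^2$. In particular
$\E|c_n^{(N)}|^2\sim b_n$. By Theorem \ref{thm:hmc} and Slutsky's lemma,
\[
  \frac{c_n^{(N)}}{\sqrt{\E|c_n^{(N)}|^2}}\Wkto{n}\sqrt{\M}\,\mathcal Z .
\]
By Theorem \ref{thm:FB}, $\sqrt{\M}$ has the law of
$\mathcal E^{-1/\beta}/\sqrt{\Gamma(1-2/\beta)}$.
\end{proof}

\end{document}
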